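\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{theoremA}{Theorem}
\newtheorem{theoremB}{Theorem}
\newtheorem{theoremC}{Theorem}
\theoremstyle{definition}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\loc}{\mathfrak{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\zd}{z^{\dagger}}
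\newcommand{\zpd}{z^{\prime\dagger}}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf On the locality problem for non-diagonal periodic S-matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\it We show that a regular factorizing S-matrix for at least two particle species, which equals $-1$ at zero rapidity and is periodic in the real rapidity up to a scalar factor, defines a model with no non-trivial observables in small double cones. This applies to the periodic Yang--Baxter solution of the $O(N)$ bootstrap for every $N\geq3$, and to the cyclic sine-Gordon S-matrix. For the former, the minimal size of a region containing an observable grows at least logarithmically in $N$.}
\end{abstract}

\section{Introduction}

A massive integrable quantum field theory in two dimensions is usually specified by its two-particle S-matrix, a unitary and crossing symmetric solution $S(\theta)$ of the Yang--Baxter equation. The inverse scattering problem asks for a local theory with this S-matrix. In the approach of Schroer and Lechner \cite{Sch,L03,L08} it is solved in two steps:
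\begin{itemize}
\item[(a)] One constructs from $S$ two fields, localized in a left and in a right wedge. This is possible for every S-matrix without bound state poles \cite{LSch}.
\item[(b)] One defines the algebra $\loc(O)$ of a double cone $O$ as an intersection of two wedge algebras, and proves that it is large.
\end{itemize}
Step (b) is the difficult one. Using the nuclearity criterion of \cite{BL}, it has been carried out for classes of scalar and diagonal S-matrices, for double cones above a minimal size \cite{L08,AL}. For non-diagonal S-matrices, \cite{AL} gives a sufficient condition, again for large double cones. A theory with pointlike fields, however, must have observables in arbitrarily small regions.

This is in doubt for the non-diagonal solutions which are periodic in the real rapidity. They include Zamolodchikov's elliptic S-matrix \cite{Z} and the cyclic sine-Gordon S-matrix, proposed in \cite{LRS} as the S-matrix of a field theory with a renormalization group limit cycle. They also include the $O(N)$-invariant solution of Horta\c{c}su, Schroer and Thun \cite{HST}. The last one has reappeared, under the name \emph{periodic Yang--Baxter solution}, as a vertex of the space of all $O(N)$-invariant S-matrices \cite{CV,CHKV}. Other vertices are occupied by free fields and by the non-linear $\sigma$-model, and it is an open problem whether this one belongs to a local field theory as well.

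We show that step (b) fails for these S-matrices at short distances. The terminology is explained in Section \ref{models}.

\renewcommand{\thetheoremA}{\ref{trivial}}
\begin{theoremA}[{\bf Absence of observables in small regions}]
Let $S$ be a regular S-matrix for $N\geq2$ species with $S(0)=-1$, which is periodic on $\IR$ up to a scalar factor. There is $\ell_0>0$ such that $\loc(O)=\IC1$ for every double cone $O$ of width less than $\ell_0$.
\end{theoremA}

\noindent The hypotheses survive multiplication of $S$ by any regular CDD factor $\sigma$ with $\sigma(0)=1$. So the obstruction comes from the solution of the Yang--Baxter equation itself, and no such factor removes it. The theorem also excludes pointlike fields (Corollary \ref{fields}). For the $O(N)$ solution we can estimate the length scale.

\renewcommand{\thetheoremB}{\ref{ON}}
\begin{theoremB}[{\bf The periodic $O(N)$ model}]
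For the periodic Yang--Baxter solution with $N\geq 3$ species of mass $m$, let $\ell_N$ be the infimum of the widths of the double cones with $\loc(O)\neq\IC1$. Then $\ell_N>0$ for every $N$, and
\[
\liminf_{N\to\infty}\frac{m\,\ell_N}{\log N}\geq\frac12 .
\]
\end{theoremB}

The existence of a minimal length in both theorems comes from a statement about C*-algebras, proved in Section \ref{framework}.

\renewcommand{\thetheoremC}{\ref{main}}
\begin{theoremC}
Let $S$ be a regular S-matrix for $N\geq2$ species such that
\begin{enumerate}
\item $S(0)=-1$,
\item $S$ is periodic on $\IR$ up to a scalar factor.
\end{enumerate}
Then the smeared left and right wedge fields are bounded, and the C*-algebra which they generate contains the projection onto the vacuum.
\end{theoremC}

Section \ref{models} recalls step (a) and gives the examples. In Section \ref{framework} we prove Theorem \ref{main}. Section \ref{absence} derives the consequences for local observables and compares them with earlier results. Section \ref{periodicON} contains the estimate for large $N$.

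\section{Factorizing S-matrices and their wedge algebras}\label{models}

Scalar products are linear in the second variable. Greek indices run from $1$ to $N$. We write $e_\alpha$ for the standard basis of $\IC^N$ and $e_{\alpha\beta}$ for the matrix units of $M_N$. For $X\in M_N\ot M_N$ we put $X^{\alpha\beta}_{\gamma\delta}=\langle e_\alpha\ot e_\beta,X(e_\gamma\ot e_\delta)\rangle$. All particles have the same mass $m>0$. We choose the basis to be real with respect to charge conjugation, so that no conjugate indices appear.

\subsection{S-matrices}

\begin{dfn}[\cite{LSch,AL}]\label{Smatrix}
An S-matrix for $N$ species is a bounded continuous function $S$ from the strip $0\leq\Img\theta\leq\pi$ to $M_N\ot M_N$, analytic in the interior, such that for real $\theta,\theta'$:
\begin{itemize}
\item $S(\theta)^*=S(\theta)^{-1}=S(-\theta)$,
\item $S_{12}(\theta)S_{23}(\theta+\theta')S_{12}(\theta')=S_{23}(\theta')S_{12}(\theta+\theta')S_{23}(\theta)$,
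\item $S^{\alpha\beta}_{\gamma\delta}(\theta)=S^{\delta\gamma}_{\beta\alpha}(\theta)$ (TCP symmetry),
\item $S^{\alpha\beta}_{\gamma\delta}(i\pi-\theta)=S^{\gamma\alpha}_{\delta\beta}(\theta)$ (crossing symmetry).
\end{itemize}
It is regular if it extends to a bounded analytic function on a strip $-\kappa<\Img\theta<\pi+\kappa$ with $\kappa>0$. An S-matrix for one species is called a CDD factor.
\end{dfn}

In this convention the free Bose field has the tensor flip as its S-matrix.

\begin{xmpl}\label{examples}
Fix $\eta>0$, and put $q=e^{-\eta}$, $w=-i\eta\theta/\pi$ and $x=e^{-2w}$. Let
\[
a(\theta)=-e^{-w}\prod_{k\geq0}\frac{(1-q^{4k+2}x^{-1})(1-q^{4k+4}x)}{(1-q^{4k+2}x)(1-q^{4k+4}x^{-1})},
\qquad b(\theta)=a(i\pi-\theta).
\]
These functions are analytic for $-\pi<\Img\theta<2\pi$ and have the real period $2\pi^2/\eta$. We have $a(0)=-1$, and $\overline{a(\theta)}=a(-\theta)=a(\theta)^{-1}$ on $\IR$. Replacing $x$ by $q^2/x$ in the product gives
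\[
b(\theta)=a(\theta)\,\frac{\sinh w}{\sinh(\eta-w)} .
\]
\begin{enumerate}
\item \emph{The periodic Yang--Baxter solution} \cite{HST,CHKV}. Let $N=2\cosh\eta\geq3$ be an integer, let $E=\sum e_{\alpha\beta}\ot e_{\alpha\beta}$, and put
\[
S(\theta)=a(\theta)1+b(\theta)E .
\]
The operators $E_{12},E_{23}$ satisfy the Temperley--Lieb relations, and $S$ is the corresponding solution of the Yang--Baxter equation. Its eigenvalues are $a$ and $a+Nb=a\sinh(\eta+w)/\sinh(\eta-w)$, both unimodular on $\IR$. Crossing exchanges $1$ and $E$. Thus $S$ is a regular S-matrix. We have fixed its overall sign by $S(0)=-1$.

\item \emph{The cyclic sine-Gordon S-matrix} \cite{LRS}. Let $N=2$ and let $\eta>0$ be arbitrary. In the basis $e_\pm=(e_1\pm ie_2)/\sqrt2$ put
\begin{align*}
S(\theta)\,e_\pm\ot e_\pm&=a(\theta)\,e_\pm\ot e_\pm,\\
S(\theta)\,e_\pm\ot e_\mp&=\frac{a(\theta)\sinh\eta}{\sinh(\eta-w)}\,e_\pm\ot e_\mp+b(\theta)\,e_\mp\ot e_\pm .
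\end{align*}
These are the weights of the six-vertex model. The zeros of the denominator lie on the line $\Img\theta=\pi$ and are cancelled by zeros of $a$. Again $S$ is a regular periodic S-matrix with $S(0)=-1$.
\end{enumerate}
\end{xmpl}

\subsection{Wedge fields and local algebras}

We follow \cite{LSch}. Let $\clh_n$ be the space of all $\Psi\in L^2(\IR^n,(\IC^N)^{\ot n})$ with
\[
\Psi(\dots,\theta_k,\theta_{k+1},\dots)=S_{k,k+1}(\theta_{k+1}-\theta_k)\,\Psi(\dots,\theta_{k+1},\theta_k,\dots)\qquad(1\leq k<n).
\]
Put $\clh_0=\IC\Omega$ and $\clh=\bigoplus_{n\geq0}\clh_n$. We write $P$ for the projection onto $\IC\Omega$ and $\omega$ for the vector state of the unit vector $\Omega$.

The translation $U(y)$ multiplies by $\exp(i\sum_jp(\theta_j)\cdot y)$, where $p(\theta)\cdot y=m(y_0\cosh\theta-y_1\sinh\theta)$. The boost $B(t)$ acts by $(B(t)\Psi)(\theta_1,\dots,\theta_n)=\Psi(\theta_1-t,\dots,\theta_n-t)$. Note that $B(t)\to P$ weakly as $|t|\to\infty$.

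For $f\in L^2(\IR)$ and $\Psi\in\clh_n$, the left and right annihilation operators are
\[
z_\alpha(f)\Psi=\sqrt n\int f(u)\,\Psi^{\alpha\,\cdots}(u,\dots)\,du,\qquad
z'_\alpha(f)\Psi=\sqrt n\int f(u)\,\Psi^{\cdots\,\alpha}(\dots,u)\,du .
\]
The creation operators are $\zd_\alpha(f)=z_\alpha(\bar f)^*$ and $\zpd_\alpha(f)=z'_\alpha(\bar f)^*$. All four are linear in $f$ and are defined on vectors of finite particle number. For $f\in\clh_1$ we put $\zd(f)=\sum_\alpha\zd_\alpha(f_\alpha)$. We have $z'_\alpha(f)=Jz_\alpha(\bar f)J$, where the antiunitary involution $J$ conjugates $\Psi$ and reverses the order of its variables and indices.

The distributional kernels satisfy the Zamolodchikov--Faddeev relations
\begin{align}
\zd_\alpha(\theta)\zd_\beta(u)&=\sum_{\gamma,\delta}S^{\gamma\delta}_{\alpha\beta}(\theta-u)\,\zd_\gamma(u)\zd_\delta(\theta),\label{ZF1}\\
z_\alpha(\theta)\zd_\beta(u)&=\sum_{\gamma,\delta}S^{\alpha\gamma}_{\beta\delta}(u-\theta)\,\zd_\gamma(u)z_\delta(\theta)+\delta_{\alpha\beta}\,\delta(\theta-u).\label{ZF2}
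\end{align}
Between the left and right operators one has
\begin{equation}\label{mixed}
[z_\alpha(f),z'_\beta(g)]=0,\qquad
[z_\alpha(f),\zpd_\beta(g)]=\int f(u)g(u)\,T_{\alpha\beta}(u)\,du .
\end{equation}
Here $T_{\alpha\beta}(u)\Omega=\delta_{\alpha\beta}\Omega$, and on $\clh_n$ the operator $T_{\alpha\beta}(u)$ is multiplication by the matrix
\begin{equation}\label{monodromy}
(\langle e_\alpha|\ot1)\,S_{12}(\theta_1-u)S_{23}(\theta_2-u)\cdots S_{n,n+1}(\theta_n-u)\,(1\ot|e_\beta\rangle).
\end{equation}
In particular $\|T_{\alpha\beta}(u)\|\leq1$. We write $T(u)=\sum_\alpha T_{\alpha\alpha}(u)$.

Let $\cls_\pm$ be the space of continuous functions on the strip $0\leq\pm\Img\theta\leq\pi$ which are analytic in the interior and are $O(|\theta|^{-k})$ for every $k$. Write $h_\pm(\theta)=h(\theta\pm i\pi)$. The \emph{wedge fields} are
\[
\phi_\alpha(h)=\zd_\alpha(h)+z_\alpha(h_+)\quad(h\in\cls_+),\qquad
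\phi'_\alpha(g)=\zpd_\alpha(g)+z'_\alpha(g_-)\quad(g\in\cls_-).
\]
Their formal adjoints are $\phi_\alpha(h^\flat)$ and $\phi'_\alpha(g^\sharp)$, where $h^\flat(\theta)=\overline{h(\bar\theta+i\pi)}$ and $g^\sharp(\theta)=\overline{g(\bar\theta-i\pi)}$. Conjugation by $B(t)$ replaces $h$ by $h^t:=h(\cdot-t)$, and $g$ by $g^t$.

Unitarity, TCP and crossing symmetry give $T_{\alpha\beta}(u-i\pi)=T_{\alpha\beta}(u)^*$. Hence, by a shift of the contour,
\begin{equation}\label{wedgelocal}
[\phi_\alpha(h),\phi'_\beta(g)]=\int h_+g\,T_{\alpha\beta}\,du-\int hg_-\,T_{\alpha\beta}^*\,du=0 .
\end{equation}

Let $W_R=\{y:y_1>|y_0|\}$ and $W_L=-W_R$. The Fourier transform of a test function supported in $W_L$, restricted to the mass shell, lies in $\cls_+$. For $W_R$ it lies in $\cls_-$. Let $\cll$ and $\clr$ be the von Neumann algebras generated by the fields $\phi$ and $\phi'$, respectively, smeared with these functions. We use the following known result.

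\begin{ppsn}[\cite{LSch,AL}; \cite{BL} for $N=1$]\label{known}
The algebra $\cll$ is a factor with commutant $\clr$, the vector $\Omega$ is cyclic and separating for $\cll$, and $U(y)\cll U(y)^*\subset\cll$ for $y\in\overline{W_L}$. Both algebras are invariant under the boosts.
\end{ppsn}

For $y-y'\in W_R$, the double cone $O=(W_L+y)\cap(W_R+y')$ has as its \emph{width} the proper distance between $y$ and $y'$. Its algebra is
\[
\loc(O)=U(y)\cll U(y)^*\cap U(y')\clr U(y')^* .
\]
This is the largest algebra which is local with respect to the wedge fields. The net $\loc$ is isotonous and covariant, so double cones of equal width have unitarily equivalent algebras.

\section{The C*-algebra of the wedge fields}\label{framework}

We prove in this section that the vacuum projection is a norm limit of polynomials in the wedge fields.

\subsection{The assumptions}

Throughout the section $S$ is a regular S-matrix for $N\geq2$ species with the following two properties.

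\begin{ass}\label{ass1}
$S(0)=-1$.
\end{ass}

\begin{ass}\label{ass2}
There is $\tau>0$ such that $S(\theta+\tau)$ is a scalar multiple of $S(\theta)$ for every $\theta\in\IR$.
\end{ass}

The scalar in Assumption \ref{ass2} may depend on $\theta$, and it has modulus one by unitarity. Assumption \ref{ass1} is the usual exclusion principle in rapidity space, which the sine-Gordon and $\sigma$-model S-matrices also satisfy. Both assumptions hold in Example \ref{examples}.

\subsection{Preliminary results}

We first show that the exclusion principle makes the fields bounded. Let $\clw$ be the Banach space of functions on $\IR$ with
\[
\|f\|_\clw:=\sum_{j\in\IZ}\|f\|_{L^2([j,j+1])}<\infty .
\]
Compactly supported functions are dense in $\clw$, and $\|\mu f\|_\clw\leq\|\mu\|_\infty\|f\|_\clw$. Define $c(\theta)\in M_N$ by $c(\theta)_{\gamma\delta}=\sum_\alpha S^{\alpha\gamma}_{\alpha\delta}(\theta)$. Then $c(0)=-N$, and $c$ is analytic near $0$ by regularity.

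\begin{lmma}\label{bounded}
Suppose that $c$ is analytic and $\|c(\theta)\|\leq MN$ on the disc $|\theta|<r$. Put $C=(2\lceil4M/r\rceil)^{1/2}$. For $f\in\clw$ and $\Psi$ of finite particle number,
\begin{align*}
\Big(\sum_\alpha\|z_\alpha(f)\Psi\|^2\Big)^{1/2}&\leq C\,\|f\|_\clw\|\Psi\|,\\
\Big(\sum_\alpha\|\zd_\alpha(f)\Psi\|^2\Big)^{1/2}&\leq C\sqrt N\,\|f\|_\clw\|\Psi\| .
\end{align*}
The same bounds hold for $z'$ and $\zpd$.
\end{lmma}

\begin{proof}
Let $\|\Psi\|=1$, and let $I$ be an interval of length $d\leq r/(4M)$ with centre $u_0$. Let $\nu$ be the supremum of $\sum_\alpha\|z_\alpha(f)\Psi\|^2$ over the unit vectors $f\in L^2(I)$. It is finite because $\Psi$ has finite particle number. For such $f$, relation \eqref{ZF2} gives
\[
\sum_\alpha\|\zd_\alpha(f)\Psi\|^2
=N+\iint\overline{f(u)}f(v)\sum_{\gamma,\delta}c(v-u)_{\gamma\delta}\,\langle z_\gamma(v)\Psi,z_\delta(u)\Psi\rangle\,du\,dv .
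\]
Write $c(\theta)=-N+\sum_{k\geq1}c_k\theta^k$, where $\|c_k\|\leq MNr^{-k}$. The constant term contributes $-N\sum_\alpha\|z_\alpha(\bar f)\Psi\|^2$.

Expand $(v-u)^k$ in powers of $v-u_0$ and $u-u_0$. By the Cauchy--Schwarz inequality and the definition of $\nu$, the $k$th term has modulus at most $\|c_k\|d^k\nu$. Since $M\geq1$, these bounds add up to at most $N\nu/2$. Therefore
\[
0\leq\sum_\alpha\|\zd_\alpha(f)\Psi\|^2\leq N-N\sum_\alpha\|z_\alpha(\bar f)\Psi\|^2+\frac{N\nu}2 .
\]
Taking the supremum over $f$ gives $\nu\leq2$, and then $\sum_\alpha\|\zd_\alpha(f)\Psi\|^2\leq2N$.

For general $f\in\clw$, divide each $[j,j+1]$ into $\lceil4M/r\rceil$ equal intervals and use the triangle inequality. The primed bounds follow by conjugating with $J$.
\end{proof}

Let $\cla$ be the unital C*-algebra generated by all $\phi_\alpha(h)$, $h\in\cls_+$, and all $\phi'_\alpha(g)$, $g\in\cls_-$. It is invariant under the boosts. By \eqref{wedgelocal} and Proposition \ref{known} we have $\phi_\alpha(h)\in\cll$ and $\phi'_\alpha(g)\in\clr$. As $\cll$ is a factor, $\cla$ acts irreducibly on $\clh$.

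We study the states $\psi$ of $B(\clh)$ which agree with $\omega$ on $\cla$, and call them \emph{extensions of the vacuum}. Let $(\pi,\clk,\xi)$ be the GNS triple of such a state. Then
\[
V:\clh\longrightarrow\clk,\qquad V(x\Omega)=\pi(x)\xi\quad(x\in\cla)
\]
is an isometry with $\pi(x)V=Vx$ for $x\in\cla$. The creation operators are not known to lie in $\cla$, so there are two ways of adding a particle to $\xi$. Their difference is the bounded linear map
\[
D:\clw^N\longrightarrow\clk,\qquad Df=\pi(\zd(f))\xi-Vf .
\]
For $h\in\cls_+$ we have $\pi(\phi_\alpha(h))\xi=V(he_\alpha)$, and hence
\begin{equation}\label{defect}
D(he_\alpha)=-\pi(z_\alpha(h_+))\xi .
\end{equation}
Our aim is to show that $D=0$.

By Montel's theorem there is a strictly increasing sequence $t_j\in\tau\IZ$ such that $S(\cdot+t_j)$ converges locally uniformly on $-\kappa<\Img\theta<\pi+\kappa$ to a bounded analytic function $\widetilde S$. By Assumption \ref{ass2}, $\widetilde S=\sigma S$ on $\IR$ for a scalar function $\sigma$ of modulus one. Define matrices $R_{\alpha\delta}(\theta)\in M_N$ by
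\[
R_{\alpha\delta}(\theta)_{\gamma\beta}=S^{\gamma\delta}_{\alpha\beta}(\theta),
\]
and define $\widetilde R_{\alpha\delta}$ in the same way from $\widetilde S$. By Assumption \ref{ass1}, $R_{\alpha\delta}(0)=-e_{\alpha\delta}$.

The next lemma says that averages of fields at very large rapidity measure the rapidity of an added particle. The exchange formula in its proof is a matrix form of the endomorphisms of Longo and Witten \cite{LW}.

\begin{lmma}\label{far}
Fix $h\in\cls_+$, $g\in\cls_-$ and indices $\alpha,\alpha'$. Put
\[
K_n=\frac1n\sum_{j=1}^n\phi'_{\alpha'}(g^{t_j})\,\phi_\alpha(h^{t_j})\in\cla,\qquad
\mu(u)=\int g_-(\theta)h(\theta)\,\widetilde R_{\alpha\alpha'}(\theta-u)\,d\theta .
\]
For every extension of the vacuum and every $f\in\clw^N$ we have, in norm,
\[
\pi(K_n)Df\longrightarrow D(\mu f),\qquad \pi(K_n^*)Df\longrightarrow D(\mu^*f).
\]
\end{lmma}

\begin{proof}
We first show that
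\begin{equation}\label{claim}
\pi(K_n\zd(f))\xi\longrightarrow\pi(\zd(\mu f))\xi .
\end{equation}
The $K_n$ are uniformly bounded. By linearity and density we may therefore assume that $f$ is supported in an interval $|u-u_0|\leq\kappa/2$. Put
\[
S_k(\theta)=\frac{S^{(k)}(\theta-u_0)}{k!},\qquad f_{\beta,k}(u)=(u_0-u)^kf_\beta(u),
\]
and define $\widetilde S_k$ likewise. By Cauchy's estimate, $S_k$ and $\widetilde S_k$ are $O(\kappa^{-k})$ uniformly on the strip $0\leq\Img\theta\leq\pi$. For $\theta$ in that strip and $u$ in the support of $f$ we have $S(\theta-u)=\sum_k(u_0-u)^kS_k(\theta)$.

By crossing symmetry, the coefficient in \eqref{ZF2} is $S^{\gamma\delta}_{\alpha\beta}(\theta+i\pi-u)$. So \eqref{ZF1} and \eqref{ZF2} combine to
\[
\phi_\alpha(h^t)\zd(f)=\sum_{k,\beta,\gamma,\delta}\zd_\gamma(f_{\beta,k})\,\phi_\delta\big((S_k)^{\gamma\delta}_{\alpha\beta}\,h^t\big)+\int h_+(u-t)f_\alpha(u)\,du .
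\]
By Lemma \ref{bounded}, the $k$th term is $O(2^{-k})$ in norm, uniformly in $t$.

Now let $t=t_j\to\infty$. The last integral tends to $0$. By \eqref{mixed}, the commutator of $\phi'_{\alpha'}(g^{t_j})$ with $\zd_\gamma(f_{\beta,k})$ tends to $0$ in norm. Finally $S_k(\cdot+t_j)h\to\widetilde S_kh$ in the norm of $\clw$, on both boundary lines of the strip. It follows that
\[
\Big\|\phi'_{\alpha'}(g^{t_j})\phi_\alpha(h^{t_j})\zd(f)-\sum_{k,\beta,\gamma,\delta}\zd_\gamma(f_{\beta,k})\,B(t_j)\,x_{k\beta\gamma\delta}\,B(t_j)^*\Big\|\longrightarrow0,
\]
where $x_{k\beta\gamma\delta}=\phi'_{\alpha'}(g)\,\phi_\delta\big((\widetilde S_k)^{\gamma\delta}_{\alpha\beta}h\big)\in\cla$.

Since $|t_i-t_j|\geq\tau|i-j|$ and $B(t)\to P$ weakly, the means $\frac1n\sum_{j\leq n}B(t_j)$ converge strongly to $P$. Thus for $x\in\cla$,
\[
\frac1n\sum_{j=1}^n\pi\big(B(t_j)xB(t_j)^*\big)\xi=V\,\frac1n\sum_{j=1}^nB(t_j)x\Omega\longrightarrow\omega(x)\xi .
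\]
We have $\omega(x_{k\beta\gamma\delta})=\delta_{\alpha'\delta}\int g_-h\,(\widetilde S_k)^{\gamma\delta}_{\alpha\beta}\,d\theta$. Summing the Taylor series again gives \eqref{claim}.

For the particular extension $\psi=\omega$, \eqref{claim} says that $K_nf\to\mu f$ in $\clh$. Hence $\pi(K_n)Vf\to V(\mu f)$ for every extension. Subtracting this from \eqref{claim} proves the first assertion.

By \eqref{wedgelocal}, $K_n^*$ has the same form as $K_n$, with $h^\flat$ and $g^\sharp$ in place of $h$ and $g$. So $\pi(K_n^*)Df\to D(\mu_1f)$ and $K_n^*f\to\mu_1f$ for a bounded matrix function $\mu_1$. Passing to the limit in $\langle f',K_nf\rangle=\langle K_n^*f',f\rangle$ shows that $\mu_1=\mu^*$.
\end{proof}

Let $\mm$ be the unital C*-algebra of matrix functions generated by
\[
u\longmapsto R_{\alpha\delta}(t-u)^*R_{\alpha'\delta'}(t-u),
\]
where $t\in\IR$ and the indices are arbitrary. A unimodular scalar factor in $S$ cancels in these products. So we may replace $R$ by $\widetilde R$ in the definition, and $\mm\subset C(\IR/\tau\IZ,M_N)$.

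\begin{lmma}\label{character}
For some $p>0$, the scalar function $\chi(u)=e^{ipu}$ belongs to $\mm$.
\end{lmma}

\begin{proof}
Taking $t=u$, we see that evaluation at any point $u$ maps $\mm$ onto $M_N$. Every irreducible representation of $\mm$ is contained in the restriction of one of $C(\IR/\tau\IZ,M_N)$ \cite[2.10.2]{Dix}, so it is equivalent to an evaluation. All irreducible representations thus have dimension $N$, and the spectrum of $\mm$ is Hausdorff \cite[3.6.4]{Dix}.

Suppose that the spectrum is a single point. Then for each real $\theta$ there is a unitary $v\in M_N$ with
\[
R_{\alpha\delta}(\theta)^*R_{\alpha'\delta'}(\theta)=v^*e_{\alpha\delta}^*e_{\alpha'\delta'}v
\]
for all indices. Consequently $e_{\alpha\delta}v\zeta\mapsto R_{\alpha\delta}(\theta)\zeta$, $\zeta\in\IC^N$, extends to a unitary $v'\in M_N$. So $R_{\alpha\delta}(\theta)=v'e_{\alpha\delta}v$, that is, $S^{\gamma\delta}_{\alpha\beta}(\theta)=v'_{\gamma\alpha}v_{\delta\beta}$.

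Regard $S^{\gamma\delta}_{\alpha\beta}(\theta)$ as a matrix with rows $(\gamma,\alpha)$ and columns $(\delta,\beta)$. We have shown that it has rank one for real $\theta$. By analyticity its $2\times2$ minors also vanish at $\theta=i\pi$. But crossing gives $S^{\gamma\delta}_{\alpha\beta}(i\pi)=-\delta_{\gamma\delta}\delta_{\alpha\beta}$, which has rank $N^2>1$. This is a contradiction.

By the Dauns--Hofmann theorem, the centre of $\mm$ therefore contains a non-constant function, necessarily scalar. The centre is closed and translation invariant, so it contains each term of the Fourier series of that function. It is also closed under conjugation, and the lemma follows.
\end{proof}

\begin{lmma}\label{Dzero}
$D=0$ for every extension of the vacuum.
\end{lmma}

\begin{proof}
Consider the functions $\mu\in L^\infty(\IR,M_N)$ such that
\begin{equation}\label{module}
\langle Df',D(\mu f)\rangle=\langle D(\mu^*f'),Df\rangle\qquad(f,f'\in\clw^N).
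\end{equation}
They form a unital C*-algebra, which contains all the functions $\mu$ of Lemma \ref{far}. In that lemma we may choose $h$ and $g_-$ to be Gaussians whose product has integral $1$ and concentrates at a given $t\in\IR$. Since $\widetilde S$ is uniformly continuous on $\IR$, the resulting functions converge uniformly to $u\mapsto\widetilde R_{\alpha\alpha'}(t-u)$. Hence \eqref{module} holds for all $\mu\in\mm$.

In particular $\|D(\chi f)\|=\|Df\|$ for the function $\chi$ of Lemma \ref{character}. Let $h\in\cls_+$ and $k\geq1$. Then $\chi^kh\in\cls_+$ and $(\chi^kh)_+=e^{-\pi pk}\chi^kh_+$. By \eqref{defect} and Lemma \ref{bounded},
\[
\|D(he_\alpha)\|=\|D(\chi^khe_\alpha)\|\leq Ce^{-\pi pk}\|h_+\|_\clw .
\]
Letting $k\to\infty$ gives $D(he_\alpha)=0$. Finally $\cls_+$ is dense in $\clw$, as one sees by convolving compactly supported functions with Gaussians.
\end{proof}

Thus $\xi$ is annihilated by the operators $\pi(z_\alpha(h_+))$. This alone does not identify $\psi$, which might describe particles that have escaped to infinite rapidity. Periodicity rules this out, by the following estimate.

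\begin{lmma}\label{gap}
Let $F\in L^1(\IR)$ be strictly positive. The restriction of $\int F(u)T(u)\,du$ to $\Omega^\perp$ has norm strictly less than $N\int F$.
\end{lmma}

\begin{proof}
Let $n\geq1$, and denote by $Y$ the product $S_{23}\cdots S_{n,n+1}$ in \eqref{monodromy}. Replace the first factor $S_{12}(\theta_1-u)$ by $1$, and sum over $\alpha=\beta$. The result is the operator
\begin{equation}\label{rotation}
\zeta\ot\zeta'\longmapsto Y(\zeta'\ot\zeta)\qquad\big(\zeta\in\IC^N,\ \zeta'\in(\IC^N)^{\ot(n-1)}\big),
\end{equation}
which is unitary. So on $\clh_n$ the operator $T(u)$ is multiplication by a matrix of norm at most $\rho(\theta_1-u)$, where
\[
\rho(\theta)=\min\Big\{N,\ 1+N\min_{|\lambda|=1}\|S(\theta)-\lambda1\|\Big\}.
\]
The function $\rho$ does not depend on $n$. It is continuous and $\tau$-periodic, with $\rho\leq N$ and $\rho(0)=1<N$. Hence $\theta\mapsto\int F(u)\rho(\theta-u)\,du$ is continuous, periodic and everywhere less than $N\int F$. Its maximum bounds the norm in question.
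\end{proof}

\begin{ppsn}\label{unique}
The only extension of the vacuum is the vector state $\omega$.
\end{ppsn}

\begin{proof}
Let $\psi$ be an extension, and let $G(\theta)=e^{-\theta^2}$. Lemma \ref{Dzero} and \eqref{defect} give
\[
\pi(\zd_\alpha(G))\xi=V(Ge_\alpha),\qquad \pi(z_\alpha(G))\xi=0 .
\]
We also have $\pi(\phi'_\alpha(G))\xi=V(Ge_\alpha)$. Put $X=\int G(u)^2T(u)\,du$. By \eqref{mixed},
\[
\psi(X)=\sum_\alpha\psi\big([z_\alpha(G),\phi'_\alpha(G)]\big)=\sum_\alpha\|V(Ge_\alpha)\|^2=N\int G^2 .
\]
The operator $X$ commutes with $P$ and acts on $\Omega$ as the scalar $N\int G^2$. By Lemma \ref{gap} it has strictly smaller norm on $\Omega^\perp$. Therefore $\psi(P)=1$, which means that $\psi=\omega$.
\end{proof}

\subsection{Main result}

It remains to pass from a statement about all states to one about norms. We use Dini's theorem on the state space, in the form in which it is applied in \cite[Section 3]{DM}: \emph{if an increasing net of positive elements of a unital C*-algebra converges to an element of that algebra on every state, then it converges in norm.}

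\begin{thm}\label{main}
Let $S$ be a regular S-matrix for $N\geq2$ species satisfying Assumptions \ref{ass1} and \ref{ass2}. Then the fields $\phi_\alpha(h)$ and $\phi'_\alpha(g)$ are bounded, and the C*-algebra $\cla$ which they generate contains $P$.
\end{thm}

\begin{proof}
Boundedness is Lemma \ref{bounded}. Let $\mathcal N=\{x\in\cla:x\Omega=0\}$. Since $\cla$ is irreducible, $\omega$ is pure on $\cla$, and its kernel is $\mathcal N+\mathcal N^*$ \cite[2.9.1]{Dix}. Let $(u_\lambda)$ be an increasing right approximate unit of the left ideal $\mathcal N$, consisting of positive contractions. Put $v_\lambda=(1-u_\lambda)^{1/2}$. Then $v_\lambda\Omega=\Omega$, and for $x\in\mathcal N$,
\[
\|xv_\lambda\|^2=\|x(1-u_\lambda)x^*\|\longrightarrow0 .
\]

Let $\varphi$ be any state of $B(\clh)$, and let $\psi$ be a weak* cluster point of the positive functionals $\varphi(v_\lambda\,\cdot\,v_\lambda)$. Then $\psi$ vanishes on $\mathcal N+\mathcal N^*$, so it agrees with $\psi(1)\omega$ on $\cla$. By Proposition \ref{unique} it does so on all of $B(\clh)$. Hence
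\[
\lim_\lambda\varphi(1-u_\lambda)=\psi(1)=\psi(P)=\varphi(P).
\]
So $(u_\lambda)$ converges to $1-P$ on every state of $B(\clh)$. By Dini's theorem it converges in norm, and $P\in\cla$.
\end{proof}

\section{Absence of observables in small regions}\label{absence}

For $\ell>0$, let $O_\ell=W_L\cap(W_R+(0,-\ell))$. For $h\in\cls_+$ put $h_\ell(\theta)=e^{im\ell\sinh\theta}h(\theta)$. Then
\[
\phi_\alpha(h_\ell)=U(0,-\ell)\,\phi_\alpha(h)\,U(0,-\ell)^* .
\]
Hence $\loc(O_\ell)$ commutes with all $\phi_\alpha(h_\ell)$ and all $\phi'_\alpha(g)$.

We need a criterion for triviality which is stable under small perturbations in norm. Its proof is an analyticity argument of Reeh--Schlieder type.

\begin{lmma}\label{criterion}
Suppose that a self-adjoint $K\in\loc(O_\ell)'$ satisfies
\[
\langle\Omega,K\Omega\rangle>s:=\sup\{\langle\Psi,K\Psi\rangle:\ \Psi\perp\Omega,\ \|\Psi\|=1\}.
\]
Then $\loc(O)=\IC1$ for every double cone $O$ of width less than $\ell$.
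\end{lmma}

\begin{proof}
The spectral subspace of $K$ for $(s,\infty)$ is non-zero and meets $\Omega^\perp$ only in $0$. It is therefore spanned by one unit vector $\zeta$, with $\langle\Omega,\zeta\rangle\neq0$. Every element of $\loc(O_\ell)$ has $\zeta$ as an eigenvector.

By covariance we may assume that the closure of $O$ lies in $O_\ell$. Let $A=A^*\in\loc(O)$, and write $U(t,0)=e^{itH}$. For small real $t$ we have $e^{itH}Ae^{-itH}\in\loc(O_\ell)$, so $e^{-itH}\zeta$ is an eigenvector of $A$. For small $t$ it is not orthogonal to $\zeta$, so it has the same eigenvalue $\lambda$ as $\zeta$.

The function $t\mapsto(A-\lambda)e^{-itH}\zeta$ thus vanishes on a real interval. Since $H\geq0$, it is continuous on the closed lower half-plane and analytic in its interior, so it vanishes identically. Letting $t\to-i\infty$ gives $(A-\lambda)P\zeta=0$. Hence $A\Omega=\lambda\Omega$, and $A=\lambda1$ because $\Omega$ is separating.
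\end{proof}

\begin{thm}[{\bf Absence of observables in small regions}]\label{trivial}
Let $S$ be a regular S-matrix for $N\geq2$ species satisfying Assumptions \ref{ass1} and \ref{ass2}. There is $\ell_0>0$ such that $\loc(O)=\IC1$ for every double cone $O$ of width less than $\ell_0$.
\end{thm}

\begin{proof}
By Theorem \ref{main} there is a polynomial $Q$ in finitely many operators $\phi_\alpha(h)$ and $\phi'_\alpha(g)$ with $\|Q-P\|<1/4$. Replace each $h$ by $h_\ell$, and call the result $Q_\ell$. Then $Q_\ell\in\loc(O_\ell)'$.

As $\ell\to0$, dominated convergence gives $h_\ell\to h$ and $(h_\ell)_+\to h_+$ in $\clw$. So $Q_\ell\to Q$ in norm, by Lemma \ref{bounded}. Choose $\ell_0>0$ with $\|Q_{\ell_0}-P\|<1/3$, and let $K$ be the real part of $Q_{\ell_0}$. Then $\langle\Omega,K\Omega\rangle>2/3$, while $\langle\Psi,K\Psi\rangle<1/3$ for unit vectors $\Psi\perp\Omega$. Now apply Lemma \ref{criterion}.
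\end{proof}

The conclusion extends to unbounded operators under a very weak form of locality, with no assumption of self-adjointness or energy bounds.

\begin{crlre}\label{fields}
Let $S$ and $\ell_0$ be as in Theorem \ref{trivial}, and let $\ell<\ell_0$. Let $\Phi$ be a densely defined operator with $\Omega$ in the domains of $\Phi$ and $\Phi^*$. Suppose that
\[
\langle x^*\Omega,\Phi\Omega\rangle=\langle\Phi^*\Omega,x\Omega\rangle
\]
for every polynomial $x$ in the operators $\phi_\alpha(h_\ell)$ and $\phi'_\alpha(g)$. Then $\Phi\Omega\in\IC\Omega$.
\end{crlre}

\begin{proof}
These polynomials form a unital $*$-algebra with commutant $\loc(O_\ell)=\IC1$. Both sides of the identity are weakly continuous in $x$, so it holds for all $x\in B(\clh)$. Taking $x=|\Omega\rangle\langle\Psi|$ with $\Psi\perp\Omega$ gives $\langle\Psi,\Phi\Omega\rangle=0$.
\end{proof}

By translation and a partition of unity, a pointlike field which is local relative to the wedge fields in this sense has vanishing truncated two-point function.

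\begin{rmrk}
Theorem \ref{trivial} applies to both families of Example \ref{examples}. It also applies to the elliptic S-matrix of \cite{Z}, normalized by $S(0)=-1$, for all parameters at which it is a regular S-matrix in the sense of Definition \ref{Smatrix}.

The theorem concerns the model of Section \ref{models}, and hence every net on $\clh$ which is local relative to its wedge fields. We do not prove that an arbitrary theory with S-matrix $S$ has this form. Nor do we treat large double cones, or the opposite sign $S(0)=+1$, for which the proof of Lemma \ref{bounded} fails.
\end{rmrk}

\subsection*{A comparison with earlier results on singular inclusions}

Inclusions of half-line or wedge algebras with trivial relative commutant were constructed from free products by Longo, Tanimoto and Ueda \cite{LTU}, and from deformations of chiral theories by Lechner and Scotti \cite{LSco}. The closest result is that of Correa da Silva and Lechner \cite{CdSL}. They prove triviality for certain inclusions of twisted Araki--Woods algebras whose twist has norm less than one. The idea of proving triviality by placing the vacuum projection in the commutant is taken from \cite{LSco,CdSL}.

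The twist given by an S-matrix is unitary, so the result of \cite{CdSL} does not apply here. Moreover, weak approximation of $P$ would not suffice for our purpose. Indeed $P\in\cll\vee\clr$ for every S-matrix, including that of the free field. Theorem \ref{main} gives approximation in norm, and this is what persists when the two wedges are moved apart.

For scalar S-matrices with several or infinitely many CDD factors, numerical studies of the thermodynamic Bethe ansatz find a singularity at a finite length \cite{CFLNZ,CNS}. Theorem \ref{trivial} is a rigorous statement of a similar kind for non-diagonal periodic S-matrices, and it makes no use of the Bethe ansatz.

\section{The minimal length of the periodic $O(N)$ model}\label{periodicON}

The length $\ell_0$ was obtained by a compactness argument. For the periodic Yang--Baxter solution with large $N$, an explicit quadratic polynomial in the fields satisfies the criterion of Lemma \ref{criterion}.

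\begin{thm}[{\bf The periodic $O(N)$ model}]\label{ON}
Let $S$ be the S-matrix of Example \ref{examples}(1), and let $\ell_N\in[0,\infty]$ be the infimum of the widths of the double cones with $\loc(O)\neq\IC1$. Then $\ell_N>0$ for every $N\geq3$, and
\[
\liminf_{N\to\infty}\frac{m\,\ell_N}{\log N}\geq\frac12 .
\]
\end{thm}

\begin{proof}
The first assertion is a case of Theorem \ref{trivial}. Below, $C_1,C_2,\dots$ are positive constants independent of $N$ and $\ell$. Recall that $N=2\cosh\eta$, so that $0.96<\eta<\log N$.

We begin with the constant of Lemma \ref{bounded}. Here $c=(Na+b)1$. On the disc $|\theta|<\pi/(2\eta)$ we have $|w|<1/2$ and $e^{-1}<|x|<e$, while $q^2e<1/2$. The formulas of Example \ref{examples} show that $a$ and $b$ are bounded on this disc, uniformly in $N$. So Lemma \ref{bounded} holds with $C\leq C_1\sqrt\eta$.

Next we claim that
\begin{equation}\label{three}
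\|T(u)|_{\Omega^\perp}\|\leq3 .
\end{equation}
Insert $S_{12}=a1+bE_{12}$ in \eqref{monodromy} and sum over $\alpha=\beta$. The first summand gives $a$ times the unitary \eqref{rotation}. The second gives $b$ times the operator
\[
e_\gamma\ot\zeta'\longmapsto\sum_\alpha e_\alpha\ot(\langle e_\gamma|\ot1)\,Y(\zeta'\ot e_\alpha).
\]
This is an $N\times N$ matrix of contractions, so it has norm at most $N$. On $\IR$ we have $|a|=|a+Nb|=1$, and hence $N|b|\leq2$. This proves \eqref{three}.

Let $h(\theta)=e^{-(\theta-i\pi/2)^2}$ and $g(\theta)=e^{-(\theta+i\pi/2)^2}$. Then $h^\flat=h$ and $g^\sharp=g$, so
\[
K=\sum_\alpha\phi'_\alpha(g)\,\phi_\alpha(h_\ell)
\]
is a self-adjoint element of $\loc(O_\ell)'$. Shifting the contour by $i\pi/2$ gives
\[
\langle\Omega,K\Omega\rangle=N\int g_-h_\ell\,d\theta=N\int e^{-2\theta^2-m\ell\cosh\theta}\,d\theta\geq\frac{C_2\,Ne^{-m\ell}}{\sqrt{1+m\ell}} .
\]
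For the inequality, restrict the integral to $|\theta|\leq(1+m\ell)^{-1/2}$.

Now let $\Psi\perp\Omega$ be a unit vector. Expand
\[
\langle\Psi,K\Psi\rangle=\sum_\alpha\langle\phi'_\alpha(g)\Psi,\phi_\alpha(h_\ell)\Psi\rangle
\]
into four terms, by splitting each field into its creation and annihilation parts. The $\clw$-norms of $h_\ell$ and $(h_\ell)_+$ do not depend on $\ell$. By Lemma \ref{bounded} and the Cauchy--Schwarz inequality, each of the three terms containing an annihilation operator has modulus at most $C_3\eta\sqrt N$. By \eqref{mixed}, the remaining term equals
\[
\sum_\alpha\langle z_\alpha(\overline{h_\ell})\Psi,z'_\alpha(\bar g)\Psi\rangle+\int\overline{g(u)}\,h_\ell(u)\,\langle\Psi,T(u)^*\Psi\rangle\,du .
\]
By Lemma \ref{bounded} and \eqref{three}, its modulus is at most $C_4\eta$. Altogether $\langle\Psi,K\Psi\rangle\leq C_5\sqrt N\log N$.

Fix $0<\varepsilon<1/2$ and put $m\ell=(\frac12-\varepsilon)\log N$. Then
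\[
\langle\Omega,K\Omega\rangle\geq\frac{C_2\,N^{1/2+\varepsilon}}{\sqrt{1+\log N}}>C_5\sqrt N\log N
\]
for all large $N$. Lemma \ref{criterion} gives $\ell_N\geq\ell$ for these $N$, and the theorem follows.
\end{proof}

\end{document}
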